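\documentclass[11pt,leqno]{amsart}

\usepackage[top=2.5cm,bottom=2cm,left=2.5cm,right=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\TV}{TotVar}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Time regularity of the flux]{A short proof of the time $BV$ regularity of the flux for scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{
\rightskip .85 cm
\leftskip .85 cm
\parindent 0 pt
\begin{footnotesize}
Let $u$ be the entropy admissible solution of a one-dimensional scalar conservation law with flux $f$ and initial datum of bounded variation. Dovetta, Marconi and Spinolo proved that, if $f$ is convex or concave, then $f\circ u(\cdot,x)$ has bounded variation in time, uniformly in $x$. We give a short and elementary proof of this result. We write $f$ as the difference of two nondecreasing functions, and we use the first to measure the waves on the left of $x$ and the second to measure those on the right. The resulting functional does not increase at interactions, and it drops by exactly the jump of the flux whenever a wave passes through $x$. The argument needs no convexity and yields the optimal constant.

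\medskip\noindent
{\sc Keywords:} scalar conservation laws, time regularity, flux traces, wave front-tracking

\medskip\noindent
{\sc MSC (2020): 35L65}

\end{footnotesize}
}

\section{Introduction and main result}
This note concerns the Cauchy problem
\begin{equation}\label{e:cp}
   \partial_t u+\partial_x[f(u)]=0 \quad \text{on $]0,+\infty[\times\R$}, \qquad u(0,\cdot)=u_0 .
\end{equation}
By the work of Kru\v{z}kov~\cite{Kruzkov}, every bounded datum generates a unique entropy admissible solution, and the total variation of $u(t,\cdot)$ never exceeds that of $u_0$. No such bound holds along vertical lines: Dovetta, Marconi and Spinolo~\cite[\S4.3]{DMS} constructed a solution of Burgers' equation with $u_0\in BV(\R)$ and $\TV u(\cdot,0)=+\infty$. Their main regularity theorem~\cite[Theorem 1.1]{DMS} asserts that the flux $w:=f\circ u$ behaves better. Namely, if $f\in C^2(\R)$ is convex or concave, then
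\begin{equation}\label{e:dms}
   \TV w(\cdot,x)\le C\big(\TV u_0,\|f'\|_{L^\infty}\big)\quad\text{for every $x\in\R$},
\end{equation}
where $\|f'\|_{L^\infty}$ is the maximum of $|f'|$ on $J:=[\operatorname{ess\,inf}u_0,\operatorname{ess\,sup}u_0]$. Our aim is to give a simple proof of~\eqref{e:dms}. We obtain it in the following stronger form.

\begin{theorem}\label{t:main}
Let $f\in C^1(\R)$, let $u_0:\R\to\R$ have finite total variation, and let $u$ be the entropy admissible solution of~\eqref{e:cp}. Set $w:=f\circ u$ and $F(z):=\int_0^z|f'(s)|\,ds$. Then
\begin{equation}\label{e:main}
   \TV_{]0,+\infty[} w(\cdot,x)\le \TV F(u_0)\le \|f'\|_{L^\infty}\TV u_0
   \quad\text{for every $x\in\R$}.
\end{equation}
\end{theorem}

Here $w(\cdot,x)$ has the same meaning as in~\cite{DMS}, which we recall in \S\ref{ss:repr}. The flux need not be convex, concave or monotone, and $u_0$ need not be summable. Both inequalities in~\eqref{e:main} can be equalities, see Remark~\ref{r:sharp}. We are not aware of an earlier proof of~\eqref{e:dms} for general fluxes.

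Let us compare our argument with the previous ones. The proof of~\eqref{e:dms} in~\cite{DMS} first treats strictly concave fluxes and piecewise smooth solutions. It traces generalized characteristics from the vertical line back to the initial time, sorts them according to the side they come from, and uses the sign of the jump of $w$ across a shock to handle the changes of side. General data are then reached through Schaeffer's generic regularity theorem~\cite{Schaeffer}. Ancona, Cesaroni, Coclite and Garavello~\cite[Appendix A]{ACCG} proved a counterpart of~\eqref{e:dms} for the boundary flux of initial-boundary value problems with strictly concave $f$, again by generalized characteristics. For systems with small total variation and genuinely nonlinear or linearly degenerate fields, Ancona, Marson and Spinolo~\cite{AMS} bound the variation of the boundary flux of wave front-tracking approximations. Their analysis involves refined interaction estimates and Glimm-type functionals that depend on the wave speeds. The proof below needs no characteristics, no generic regularity and no interaction potential. Once the textbook construction of $u$ by wave front-tracking is granted, it consists of the triangle inequality and the one-line identity~\eqref{e:key}.

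The closest precedent, and our starting point, is the proof of a different result in~\cite{DMS}: the bound on $\TV u(\cdot,x^\pm)$ for \emph{monotone} fluxes, see~\cite[Proposition 1.2 and Lemma 4.1]{DMS}. If $f'\ge0$, no front moves to the left, and so the variation recorded at $x$ is paid for by the variation that leaves $]-\infty,x[$. We borrow this scheme, as well as the way of passing from almost every $x$ to every $x$. When $f'$ changes sign the scheme meets an obstacle, because a shock can go back and forth through $x$ any number of times. Our contribution is a functional that decreases at crossings in \emph{both} directions. We write $f=p-q$ with $p$ and $q$ nondecreasing and consider
\[
   \TV_{]-\infty,x[}\,p(u(t,\cdot))+\TV_{]x,+\infty[}\,q(u(t,\cdot)).
\]
The splitting of $f$ is the one behind the scheme of Engquist and Osher~\cite{EO}, and the function $F$ is familiar from the singular mapping technique~\cite{Temple,Towers}. We do not revisit the traffic model studied in the second part of~\cite{DMS}.

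\subsection*{Outline}
In \S\ref{s:overview} we state the two classical facts on which we rely. In \S\ref{s:proof} we prove Theorem~\ref{t:main}, first for piecewise constant solutions and then in general.

\subsection*{Notation}
\begin{itemize}
\item $\TV_I z$: the total variation of $z$ on the open interval $I$, that is, the supremum of $\int_I z\phi'$ over all $\phi\in C^\infty_c(I)$ with $|\phi|\le1$. We omit $I$ when it is the whole domain. If $z$ is right continuous, this equals the pointwise variation, see~\cite[\S3.2]{AFP};
\item $[\,\cdot\,]^+$, $[\,\cdot\,]^-$: the positive and the negative part, both nonnegative;
\item $\Delta u:=u^+-u^-$ and $\Delta h:=h(u^+)-h(u^-)$: the increments of the state and of a function $h$ across a jump with left state $u^-$ and right state $u^+$.
\end{itemize}

\section{Overview of previous results}\label{s:overview}
From now on $f$, $u_0$, $u$ and $w$ are as in Theorem~\ref{t:main}.

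\subsection{The flux along a vertical line}\label{ss:repr}
If $\phi\in C^\infty_c(]0,+\infty[)$, the equation shows that $x\mapsto\int w(t,x)\phi(t)\,dt$ has the bounded distributional derivative $\int u(t,x)\phi'(t)\,dt$. As a consequence, $w$ can be modified on a negligible set so that
\begin{equation}\label{e:cont}
   x\mapsto w(\cdot,x)\quad\text{is weakly$^\ast$ continuous from $\R$ to $L^\infty(]0,+\infty[)$},
\end{equation}
see~\cite[Lemma 1.3.3]{Dafermos:book}. Both~\eqref{e:dms} and~\eqref{e:main} refer to this representative.

\subsection{Wave front-tracking approximation}\label{ss:wft}
We recall the polygonal method of Dafermos~\cite{Dafermos72}, see also~\cite[Chapter 6]{Bressan} and~\cite[Chapter 2]{HR}. For every $\nu\in\mathbb N$, let $u_0^\nu:\R\to J$ be piecewise constant with finitely many jumps. Take a finite partition of $J$, with mesh at most $1/\nu$, whose points include the values of $u_0^\nu$. Let $f^\nu$ be the piecewise affine interpolation of $f$ at these points.

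The Riemann problem for $f^\nu$ between two partition points $u^\ell$ and $u^r$ is solved by finitely many jumps. The intermediate states are the vertices of the convex envelope of $f^\nu$ on $[u^\ell,u^r]$ if $u^\ell<u^r$, and of the concave envelope on $[u^r,u^\ell]$ if $u^\ell>u^r$. One solves such a problem at each jump of $u_0^\nu$, and again whenever two or more discontinuities meet. This produces the entropy admissible solution $u^\nu$ of
\[
   \partial_t u^\nu+\partial_x[f^\nu(u^\nu)]=0,\qquad u^\nu(0,\cdot)=u_0^\nu .
\]
All its values are partition points, so that $f^\nu(u^\nu)=f(u^\nu)$. We call \emph{nodes} the points of the $(t,x)$ plane where a Riemann problem is solved, and \emph{interactions} the nodes with $t>0$. The following properties are classical.

\begin{proposition}\label{p:wft}
The functions $u^\nu$ are defined for all times and satisfy the following.
\begin{itemize}
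\item[i)] In each strip $[0,T]\times\R$ there are finitely many nodes, and $u^\nu$ is piecewise constant with jumps along finitely many segments, the \emph{fronts}. Fronts start, end and meet only at nodes. Each of them has constant states $u^-\ne u^+$ and travels with the Rankine--Hugoniot speed $\lambda=\Delta f/\Delta u$.
\item[ii)] The fronts leaving a node connect the state $u^\ell$ on the left of the node to the state $u^r$ on its right through a monotone sequence of states. If $u^\ell=u^r$, no front leaves the node.
\item[iii)] If $u_0^\nu\to u_0$ in $L^1_{\mathrm{loc}}(\R)$ and $\TV u_0^\nu\le\TV u_0$, then $u^\nu\to u$ in $L^1_{\mathrm{loc}}([0,+\infty[\times\R)$.
\end{itemize}
\end{proposition}

Property iii) is often stated for summable data and uniform partitions, so we recall its proof, which uses neither. By i) and ii) we have $\TV u^\nu(t,\cdot)\le\TV u_0$ and $\|u^\nu(t,\cdot)-u^\nu(s,\cdot)\|_{L^1}\le |t-s|\,\|f'\|_{L^\infty}\TV u_0$. Helly's Theorem then gives compactness in $C([0,T];L^1_{\mathrm{loc}}(\R))$ for every $T$. Since $f^\nu\to f$ uniformly on $J$, every limit point is an entropy admissible solution of~\eqref{e:cp}, and hence equals $u$ by~\cite{Kruzkov}.

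\section{Proof of Theorem~\ref{t:main}}\label{s:proof}
We set
\[
   p(z):=f(0)+\int_0^z[f'(s)]^+ds,\qquad q(z):=\int_0^z[f'(s)]^-ds .
\]
These functions are nondecreasing and $f=p-q$. Across any jump we have $|\Delta p|+|\Delta q|=|\Delta F|$, and across a front with speed $\lambda=\Delta f/\Delta u$ we have
\begin{equation}\label{e:key}
   |\Delta p|-|\Delta q|=\sign(\Delta u)\,(\Delta p-\Delta q)=\sign(\Delta u)\,\Delta f=\sign(\lambda)\,|\Delta f| .
\end{equation}

\subsection{The estimate for approximate solutions}
\begin{lemma}\label{l:wft}
Let $u^\nu$ be as in \S\ref{ss:wft} and let $T>0$. For all but finitely many $x\in\R$,
\[
   \TV_{]0,T[} f(u^\nu(\cdot,x))\le\TV F(u_0^\nu).
\]
\end{lemma}

\begin{proof}
Fix $x$ such that the segment $[0,T]\times\{x\}$ contains no node. This excludes finitely many values. No front lies along the segment, because every front starts at a node. Hence the fronts that meet the segment cross it with nonzero speed, one at a time.

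Give a front the \emph{weight} $|\Delta p|$ while it is on the left of $x$, and the weight $|\Delta q|$ while it is on the right. For $t\in\,]0,T[$ different from the finitely many interaction and crossing times, the sum of the weights is
\[
   G(t):=\TV_{]-\infty,x[}\,p(u^\nu(t,\cdot))+\TV_{]x,+\infty[}\,q(u^\nu(t,\cdot))\ge0 .
\]
The function $G$ can only change at interactions and crossings. Simultaneous events involve different fronts, so their effects add up and we can examine them separately.

\smallskip\noindent
{\sc Step 1:} nodes. Consider a node on the left of $x$, with outer states $u^\ell$ and $u^r$. By Proposition~\ref{p:wft}\,ii) and the monotonicity of $p$, the outgoing fronts have total weight exactly $|p(u^r)-p(u^\ell)|$. If the node is an interaction, the incoming fronts also connect $u^\ell$ to $u^r$, and by the triangle inequality their total weight is at least $|p(u^r)-p(u^\ell)|$. The same holds on the right of $x$ with $q$ in place of $p$. Therefore interactions do not increase $G$. Moreover, each jump of $u_0^\nu$ contributes either $|\Delta p|$ or $|\Delta q|$ to $G(0^+)$, and so $G(0^+)\le\TV F(u_0^\nu)$.

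\smallskip\noindent
{\sc Step 2:} crossings. When a front crosses $x$, the function $f(u^\nu(\cdot,x))$ has a jump of size $|\Delta f|$, and between crossings it is constant. The weight of the front changes from $|\Delta p|$ to $|\Delta q|$ if $\lambda>0$, and from $|\Delta q|$ to $|\Delta p|$ if $\lambda<0$. By~\eqref{e:key}, in both cases it decreases by exactly $|\Delta f|$.

\smallskip\noindent
Adding up all the changes of $G$ on $]0,T[$, we obtain
\[
   \TV_{]0,T[} f(u^\nu(\cdot,x))=\sum_{\text{crossings}}|\Delta f|\le G(0^+)-G(T^-)\le\TV F(u_0^\nu). \qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}
The second inequality in~\eqref{e:main} holds because $F$ is Lipschitz continuous on $J$ with constant $\|f'\|_{L^\infty}$. We prove the first one in two steps.

\smallskip\noindent
{\sc Step 1:} choice of the approximate data. Take the right continuous representative of $u_0$, which has values in $J$, and set
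\[
   u_0^\nu:=u_0\circ\pi_\nu,\qquad \pi_\nu(y):=\max\big\{-\nu,\ \min\{\nu,\lfloor\nu y\rfloor/\nu\}\big\}.
\]
The map $\pi_\nu$ is nondecreasing and takes finitely many values. Hence $u_0^\nu$ is piecewise constant with finitely many jumps, and
\begin{equation}\label{e:data}
   \TV u_0^\nu\le\TV u_0,\qquad \TV F(u_0^\nu)\le\TV F(u_0).
\end{equation}
Also, $u_0^\nu\to u_0$ at every continuity point of $u_0$, and thus in $L^1_{\mathrm{loc}}(\R)$. By Proposition~\ref{p:wft}\,iii), $f(u^\nu)\to w$ in $L^1_{\mathrm{loc}}([0,+\infty[\times\R)$.

\smallskip\noindent
{\sc Step 2:} passage to the limit. Fix $\phi\in C^\infty_c(]0,+\infty[)$ with $|\phi|\le1$ and set
\[
   W^\nu(x):=\int_0^{+\infty}f(u^\nu(t,x))\,\phi'(t)\,dt,\qquad W(x):=\int_0^{+\infty}w(t,x)\,\phi'(t)\,dt .
\]
Choose $T$ such that $\phi$ is supported in $]0,T[$. Lemma~\ref{l:wft} and~\eqref{e:data} give $W^\nu\le\TV F(u_0)$ almost everywhere. Since $W^\nu\to W$ in $L^1_{\mathrm{loc}}(\R)$, the same bound holds for $W$ almost everywhere. By~\eqref{e:cont} the function $W$ is continuous, so $W(x)\le\TV F(u_0)$ for every $x\in\R$. Taking the supremum over $\phi$ at fixed $x$ gives~\eqref{e:main}. \qed

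\begin{remark}\label{r:sharp}
The constants in~\eqref{e:main} cannot be lowered. If $f(u)=cu$ with $c>0$ and $u_0$ has compact support in $]-\infty,0[$, then $w(t,0)=c\,u_0(-ct)$, and at $x=0$ the three terms in~\eqref{e:main} are equal.
\end{remark}

\begin{remark}\label{r:continuous}
If $u_0$ is continuous, the chain rule~\cite[Theorem 3.96]{AFP} gives
\[
   \TV F(u_0)=\int_\R|f'(u_0)|\,d|Du_0|=\TV f(u_0),
\]
and~\eqref{e:main} yields $\TV w(\cdot,x)\le\TV f(u_0)$. We thus recover, with constant $1$ and for every $C^1$ flux, the refinement for continuous data pointed out in~\cite[Remark 3.3]{DMS}. As shown there, $\TV f(u_0)$ does not control $\TV w(\cdot,x)$ if $u_0$ is allowed to jump.
\end{remark}

\end{document}
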